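\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zy}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}

\title{The Quantitative Newlander--Nirenberg Theorem\\ in the Full H\"older Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Street proved a quantitative, diffeomorphism invariant form of the Newlander--Nirenberg theorem, and of Nirenberg's theorem on elliptic structures. If the structure coefficients of a family of vector fields have Zygmund regularity $s>1$, there is a chart of controlled size which straightens the structure and in which the vector fields have regularity $s+1$. Street and Yao reached $s>0$. We prove the theorem for every $s>-1$, under conditions which are necessary and sufficient. In particular, bounded structure coefficients suffice. For $s\le0$ the condition is a bound for the integrals of the dual coframe around loops. At $s=-1$ the estimates fail, but a scale invariant smallness condition still gives a bi-H\"older holomorphic chart of definite size. We also obtain a Newlander--Nirenberg theorem for structures of any positive H\"older exponent.
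\end{abstract}

\section{Introduction}
Let $L_1,\dots,L_n$ be complex vector fields on a manifold $M$. Suppose that, together with their conjugates, they form a basis of $\C T_xM$ at every point, and that their span is closed under brackets. The Newlander--Nirenberg theorem \cite{NN} gives local coordinates in which each $L_j$ is a combination of $\p_{\bar z_1},\dots,\p_{\bar z_n}$. In analysis one also needs to know how large the chart is, and how regular the $L_j$ are in it.

Street \cite[Theorem 4.5]{S} controlled both by quantities that do not depend on coordinates. His theorem applies to all elliptic structures, so it also contains the scaling maps of Nagel, Stein, and Wainger \cite{NSW} for real vector fields. Its main hypothesis concerns the structure coefficients, which appear when the brackets of the vector fields are expanded in the vector fields themselves. These must have Zygmund regularity $s>1$, and then the vector fields are $\Zy^{s+1}$ in the chart. Street and Yao \cite{SY} lowered the requirement to $s>0$. Two questions remain:
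\begin{enumerate}[(i)]
\item Does the size of the chart depend on any regularity of the structure coefficients, or is a bound for them enough?
\item The conclusion makes sense for every $s>-1$. Is there a theorem in this whole range?
\end{enumerate}
We answer both. Theorem \ref{T:bdd} removes the regularity hypothesis from Street's theorem. Theorems \ref{T:main} and \ref{T:conv} give necessary and sufficient conditions for every $s>-1$, for vector fields which are merely continuous. Theorem \ref{T:end} and Example \ref{E:fail} describe the endpoint $s=-1$.

\subsection{Comparison with previous results}
The quantitative results of \cite{S,SY}, and the variant for log-Lipschitz real vector fields in \cite{Y2}, need H\"older continuous structure coefficients. Below that threshold, the results we know of start from a chart in which the vector fields are already H\"older continuous:
\begin{itemize}
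\item For real vector fields, Street and Yao \cite{SY} characterize each H\"older--Zygmund regularity qualitatively. The real case of Theorem \ref{T:main} is a quantitative version of their theorem, and needs no initial H\"older chart.
\item Hill and Taylor \cite{HT} prove the Newlander--Nirenberg theorem for H\"older exponents above $1/2$, and for certain Sobolev classes. Yao \cite{Y2} treats elliptic and complex Frobenius structures with exponents above $1/2$. This restriction is needed to define brackets. Theorem \ref{T:rough} covers every positive exponent, with formulations of integrability that do not use brackets.
\end{itemize}
Our main tool, Theorem \ref{T:Linf}, says that an integrable structure which is uniformly close to the standard one on a ball has holomorphic coordinates on a smaller ball of fixed radius. No modulus of continuity enters. The closest earlier results we know are global. Zhuravlev \cite{Z} solves the Beltrami system on all of $\C^n$ for small coefficients with generalized derivatives, and Gaussier and Sukhov \cite{GS} do so under smallness and decay assumptions on several derivatives. One cannot pass from a ball to $\C^n$ by a cutoff, since this destroys integrability.

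\subsection{A simple corollary}
Let $L_1,\dots,L_n$ be a continuous basis of $T^{0,1}M$ on a complex manifold $M$. Let $\lambda$ be the coframe dual to the vector fields $2\operatorname{Re}L_j$, $2\operatorname{Im}L_j$, and give a curve the length $\ell(\gamma)=\int|\lambda(\gamma')|$. The following is a special case of Theorem \ref{T:main}.

\begin{cor}
Let $0<\alpha<1$. Suppose that the unit ball about $x_0$ is relatively compact, and that every loop in it satisfies $|\oint_\gamma\lambda|\le A\,\ell(\gamma)^{1+\alpha}$. Then there is a biholomorphism $\Phi$ from the unit ball of $\C^n$ onto a neighborhood of $x_0$ such that $\Phi^*L_j=\sum_ka_j^k\p_{\bar z_k}$, where the $C^{0,\alpha}$ norms of the matrices $a$ and $a^{-1}$ are bounded in terms of $n$, $\alpha$, and $A$.
\end{cor}

\section{Function Spaces}
\subsection{Function Spaces on Euclidean Space}
Let $N=r+2n\ge1$. We identify $y\in\R^N$ with $(t,z)\in\R^r\times\C^n$, where $z_j=y_{r+j}+iy_{r+n+j}$. Euclidean balls are written $B(y,\rho)$, and $B(\rho)=B(0,\rho)$. Let $D_1,\dots,D_{r+n}$ be the list $\p_{t_1},\dots,\p_{t_r},\p_{\bar z_1},\dots,\p_{\bar z_n}$, and let $\sL^0$ be its complex span. Let $D^\sharp_a$ be the list $\p_{t_1},\dots,\p_{t_r},4\p_{z_1},\dots,4\p_{z_n}$. Then
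\[\Delta=\sum_aD_a^\sharp D_a.\]
In particular, a function annihilated by $\sL^0$ is harmonic.

For a ball $B$ and $\sigma\in\R$, $\Zy^\sigma(B)$ is the Besov space $B^\sigma_{\infty,\infty}(B)$. For $0<\sigma\le1$ and an integer $k\ge1$ we use the norms
\[\|f\|_{\Zy^\sigma}=\|f\|_{C^{0,\sigma/2}}+\sup_{y,h}|h|^{-\sigma}|f(y+2h)-2f(y+h)+f(y)|,\qquad \|f\|_{\Zy^{k+\sigma}}=\sum_{|\beta|\le k}\|\p^\beta f\|_{\Zy^\sigma}.\]
For positive nonintegral $\sigma$ this is the H\"older space. For $\sigma>0$ it is an algebra, and it contains the reciprocal of each element that is bounded away from zero. Also $L^\infty\subset\Zy^0$, and differentiation lowers $\sigma$ by one. We use two standard facts about balls $B'\Subset B$; see \cite{T}.
\begin{enumerate}[(Z1)]
\item If $\sigma>0$ and $u$ is continuous, then $\|u\|_{\Zy^\sigma(B')}\le C(\sup_B|u|+\|\Delta u\|_{\Zy^{\sigma-2}(B)})$.
\item Let $-2<\sigma<0$. Suppose a distribution $g$ satisfies $|\langle g,\varphi\rangle|\le A\rho^{N+3+\sigma}\sup|\nabla^3\varphi|$ whenever $\varphi\in C_c^\infty(B(y,\rho))$, $B(y,\rho)\subset B$, and $\rho\le1$. Then $\|g\|_{\Zy^\sigma(B')}\le CA$.
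\end{enumerate}

\subsection{Function Spaces on Manifolds}
A \emph{frame} $W=W_1,\dots,W_N$ on a $C^1$ manifold $M$ is a list of continuous real vector fields which form a basis of each tangent space. We regard the dual coframe $\lambda=(\lambda^1,\dots,\lambda^N)$ as a form with values in $\R^N$. Curves are Lipschitz, and have length $\ell(\gamma)=\int|\lambda(\gamma')|$. This defines a distance $d_W$, with open balls $B_W(x,\rho)$. If $\psi$ is a $C^1$ map from a Euclidean ball to $M$, we identify $\psi^*\lambda=\Lambda\,dy$ with the matrix $\Lambda$.

Let $U\subset M$ be open and $0<\sigma\le1$. Following \cite{SS,S}, put
\[\|f\|_{\Zy^\sigma_W(U)}=\sup_U|f|+\sup_{x\ne x'}\frac{|f(x)-f(x')|}{d_W(x,x')^{\sigma/2}}+\sup_{h,\gamma}\frac{|f(\gamma(2h))-2f(\gamma(h))+f(\gamma(0))|}{h^\sigma}.\]
Here the distance is computed in $U$, and $\gamma:[0,2h]\to U$ ranges over curves with $\sum_j\|\lambda^j(\gamma')\|^2_{C^{0,\sigma/2}}<1$. The norm $\|f\|_{\Zy^{k+\sigma}_W}$ is the sum of $\|W_{j_1}\cdots W_{j_l}f\|_{\Zy^\sigma_W}$ over $0\le l\le k$ and all indices, where each function being differentiated is required to be $C^1$. For a $C^1$ frame these are the spaces of \cite{S}, because a function with continuous derivatives along such a frame is $C^1$. In that case they are nested algebras \cite[Lemma 9.1, Proposition 9.3]{S}.

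\begin{lemma}\label{L:comp}
Let $\sigma>0$, and let $\psi:B\to U$ be a $C^1$ map with $\|\psi^*\lambda\|_{\Zy^\sigma(B)}\le A$. Then $\|f\circ\psi\|_{\Zy^\sigma(B)}\le C\|f\|_{\Zy^\sigma_W(U)}$, where $C$ depends only on $N$, $\sigma$, $A$, and $B$.
\end{lemma}
\begin{proof}
Let $\sigma\le1$. The map $\psi$ is $CA$-Lipschitz, which handles the H\"older term. For a unit vector $v$ and a small $\kappa=\kappa(N,A)$, the curve $\tau\mapsto\psi(y+\kappa\tau v)$ is allowed in the last supremum above. This handles the second differences. For $\sigma>1$, use induction and the identity $\p_k(f\circ\psi)=\sum_j\Lambda_{jk}(W_jf)\circ\psi$.
\end{proof}

\subsection{The regularity of a frame}
For continuous forms, the relation $d\omega=\omega'$ in the sense of distributions is preserved by $C^1$ changes of variables, as one sees by mollifying the form and the map. It therefore makes sense on $M$. For a loop $\gamma$, put
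\[\mathbf a(\gamma)=\iint_{\tau<\tau'}\lambda(\gamma'(\tau))\otimes\lambda(\gamma'(\tau'))\,d\tau\,d\tau'.\]

\begin{defn}\label{D:N}
We define $\cN_s(U)\in[0,\infty]$ as follows.
\begin{itemize}
\item For $-1\le s<0$, it is the least $A$ such that $|\oint_\gamma\lambda|\le A\,\ell(\gamma)^{2+s}$ for every loop $\gamma$ in $U$.
\item For $s=0$, it is the infimum of those $A$ with the following property. For each $x\in U$ and $0<\rho\le1$ there is a linear map $T:\R^N\otimes\R^N\to\R^N$, with $|T|\le A\log(e/\rho)$, such that
\[\Big|\oint_\gamma\lambda-T\mathbf a(\gamma)\Big|\le A\rho^2\]
for every loop in $U$ based at $x$ with $\ell(\gamma)\le\rho$.
\item For $s>0$, we require $d\lambda^l=-\sum_{j<k}c_{jk}^l\lambda^j\wedge\lambda^k$ with $c_{jk}^l$ continuous, and put $\cN_s(U)=\cN_0(U)+\sum\|c_{jk}^l\|_{\Zy^s_W(U)}$.
\end{itemize}
\end{defn}

For a $C^1$ frame, the last relation says $[W_j,W_k]=\sum_lc_{jk}^lW_l$. For $s\le0$, Stokes' theorem suggests reading $\cN_s$ as a $\Zy^s$ norm of these coefficients. The quantities $\cN_s$ are invariant under $C^1$ diffeomorphisms. Since $|\oint_\gamma\lambda|\le\ell(\gamma)$ and $|\mathbf a(\gamma)|\le\ell(\gamma)^2$,
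\begin{equation}\label{e:mono}
\cN_{s'}(U)\le1+C(s')\,\cN_s(U),\qquad -1<s'<0,\quad s'\le s.
\end{equation}

\section{The Main Results}
Let $X_1,\dots,X_r$ be real and $L_1,\dots,L_n$ complex continuous vector fields on a $C^1$ manifold $M$. Suppose that
\begin{equation}\label{e:W}
W=X_1,\dots,X_r,\ 2\operatorname{Re}L_1,\dots,2\operatorname{Re}L_n,\ 2\operatorname{Im}L_1,\dots,2\operatorname{Im}L_n
\end{equation}
is a frame. Let $\sL$ be the complex span of the $X_k$ and $L_j$. At each point, $\lambda$ maps $\sL$ onto $\sL^0$.

\begin{defn}
We say $\sL$ is \emph{locally integrable} if near each point it annihilates $n$ complex $C^1$ functions $w_1,\dots,w_n$ with independent differentials. We say $\sL$ is \emph{weakly integrable} if near each point there is a continuous, nowhere vanishing complex $n$-form $\Omega$ with $d\Omega=0$ and $\iota_Z\Omega=0$ for all $Z\in\sL$.
\end{defn}

The first condition implies the second, with $\Omega=dw_1\wedge\dots\wedge dw_n$. Both are empty when $n=0$. Both hold if $\sL$ is $C^1$ and \emph{formally integrable}, that is, closed under brackets (Lemma \ref{L:C1}).

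Fix $x_0\in M$, $\xi\in(0,1]$, and $s_0\in(-1,\infty)$, and put $U=B_W(x_0,\xi)$.

\begin{defn}
For $s\ge s_0$, a constant is $\{s\}$-\emph{admissible} if it depends only on $N$, $s_0$, $s$, and upper bounds for $\xi^{-1}$, $\cN_{s_0}(U)$, and $\cN_s(U)$. We write $A\lesssim_{\{s\}}B$ if $A\le CB$ for such a constant $C$. Such an estimate is asserted only when $\cN_s(U)<\infty$.
\end{defn}

\begin{thm}\label{T:main}
Suppose $U$ is relatively compact in $M$, $\sL$ is weakly integrable on $U$, and $\cN_{s_0}(U)<\infty$. There are an $\{s_0\}$-admissible constant $K\ge1$ and a $C^1$ diffeomorphism $\Phi$ from $B(1)$ onto an open subset of $U$ such that:
\begin{enumerate}[(i)]
\item $\Phi(0)=x_0$ and $B_W(x_0,1/(2K))\subset\Phi(B(1))\subset B_W(x_0,2/K)$.
\item $\Phi^*\sL=\sL^0$. More precisely, there is a matrix function $\cA$ with $\cA(0)=0$ and $\|\cA\|_{\Zy^{s_0+1}(B(1))}\le\frac14$ such that
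\begin{equation}\label{e:A}
\begin{bmatrix}\p_t\\ \p_{\bar z}\end{bmatrix}=K^{-1}(I+\cA)\begin{bmatrix}\Phi^*X\\ \Phi^*L\end{bmatrix}.
\end{equation}
\item For every $s\ge s_0$, $\|\cA\|_{\Zy^{s+1}(B(1))}+\sum_j\|\Phi^*W_j\|_{\Zy^{s+1}(B(1))}\lesssim_{\{s\}}1$.
\item For every $s\ge s_0$ and every $f$, $\|f\circ\Phi\|_{\Zy^{s+1}(B(1))}\lesssim_{\{s\}}\|f\|_{\Zy^{s+1}_W(U)}$.
\end{enumerate}
\end{thm}

The chart does not depend on $s$. Part (iv) controls any further vector field $\sum_jf_jW_j$. The hypotheses are quantitatively necessary:

\begin{thm}\label{T:conv}
Let $s>-1$ and $A\ge1$. Let $\Phi$ be a $C^1$ diffeomorphism from $B(1)$ onto an open subset of $M$, with $\Phi(0)=x_0$ and $\Phi^*\sL=\sL^0$. Suppose $\Lambda=\Phi^*\lambda$ satisfies $\|\Lambda\|_{\Zy^{s+1}(B(1))}+\sup|\Lambda^{-1}|\le A$. Then $U=B_W(x_0,1/(4A))$ is relatively compact, $\sL$ is weakly integrable on $U$, and $\cN_s(U)\le C(N,s,A)$.
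\end{thm}

\subsection{Bounded structure coefficients}\label{S:bdd}
We turn to the setting of \cite[Section 4]{S}. Let $X_1,\dots,X_q$ be real and $L_1,\dots,L_m$ complex $C^1$ vector fields on a $C^2$ manifold. They need not be independent or span the tangent space. Let $Z_1,\dots,Z_{q+m}$ be the combined list, and $\widehat W$ the list of all the $X_k$, $2\operatorname{Re}L_j$, $2\operatorname{Im}L_j$. The ball $B_{X,L}(x,\rho)$ consists of the endpoints of curves $\gamma$ on $[0,1]$ with $\gamma(0)=x$, $\gamma'=\rho\sum a_j\widehat W_j$, and $\|\sum a_j^2\|_\infty<1$. Let $W$ be the sublist \eqref{e:W}, and define $B_W$ in the same way. We assume the following, with (a) and (b) holding on $B_{X,L}(x_0,\xi)$.
\begin{enumerate}[(a)]
\item $\sL=\operatorname{span}_\C\{Z_j\}$ has dimension $r+n$, and $\sL\cap\overline\sL=\operatorname{span}_\C\{X_k\}$ has dimension $r$.
\item $[Z_j,Z_k]=\sum_lc_{j,k}^{1,l}Z_l$ and $[Z_j,\overline{Z_k}]=\sum_lc_{j,k}^{2,l}Z_l+\sum_lc_{j,k}^{3,l}\overline{Z_l}$, with bounded continuous coefficients.
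\item At $x_0$, the vectors $X_1,\dots,X_r,L_1,\dots,L_n$ are a basis of $\sL$. The wedge product of any $r+n$ of the $Z_j(x_0)$ is, in absolute value, at most $\zeta^{-1}$ times that of this basis.
\item $e^{y\cdot W}x_0$ exists for $|y|<\eta$.
\item Let $\delta\le\delta_0$. If $W$ is linearly independent at $x$, and $e^{y\cdot W}x$ exists in $B_W(x_0,\xi)$ for all $|y|<\delta$, then $e^{y\cdot W}x\ne x$ for $0<|y|<\delta$.
\end{enumerate}
In this setting, a $\{0\}$-admissible constant depends only on upper bounds for $m$, $q$, $\zeta^{-1}$, $\xi^{-1}$, $\eta^{-1}$, $\delta_0^{-1}$, and $\sup_{B_W(x_0,\xi)}|c_{j,k}^{a,l}|$. For $s>0$, an $\{s\}$-admissible constant may also depend on $s$ and on the $\Zy^s_W(B_W(x_0,\xi))$ norms of the $c_{j,k}^{a,l}$, which are then assumed finite.

\begin{thm}\label{T:bdd}
Assume (a)--(e). There are $\{0\}$-admissible constants $K\ge1$ and $\xi_2>0$, and a $C^1$ diffeomorphism $\Phi$ from $B(1)$ onto an open subset of the immersed manifold $B_{X,L}(x_0,\xi)$, such that:
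\begin{enumerate}[(i)]
\item $\Phi(0)=x_0$ and $B_{X,L}(x_0,\xi_2)\subset B_W(x_0,1/(2K))\subset\Phi(B(1))\subset B_W(x_0,\xi)$.
\item $\Phi^*\sL=\sL^0$, and \eqref{e:A} holds for $X_1,\dots,X_r,L_1,\dots,L_n$, with $\cA(0)=0$ and $\|\cA\|_{\Zy^1(B(1))}\le\frac14$.
\item For every $s\ge0$, $\|\cA\|_{\Zy^{s+1}(B(1))}+\sum_{j=1}^{q+m}\|\Phi^*Z_j\|_{\Zy^{s+1}(B(1))}\lesssim_{\{s\}}1$.
\end{enumerate}
If the coefficients are in $\Zy^s_W$ for some $s>0$, then $\Phi$ is a $C^2$ diffeomorphism.
\end{thm}

\begin{rmk}
In \cite{S,SY}, the existence of $\Phi$ and the constants $K$, $\xi_2$ require a bound for the coefficients in $\Zy_W^{s_0}$, with $s_0>1$ and $s_0>0$ respectively. We do not revisit the real analytic case of \cite{S}.
\end{rmk}

\subsection{The endpoint and rough structures}
We return to the setting of \eqref{e:W}. The quantity $\cN_{-1}$ does not change when $W$ is multiplied by a constant.

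\begin{thm}\label{T:end}
There are $c,C>0$ depending only on $N$, and for each $\delta\in(0,\frac12)$ an $\eps=\eps(N,\delta)>0$, with the following property. Suppose $U=B_W(x_0,\xi)$ is relatively compact, $\sL$ is locally integrable on $U$, and $\cN_{-1}(U)\le\eps$. Then there is a $C^1$ diffeomorphism $F$ from $B_W(x_0,c\xi)$ onto an open subset of $\R^r\times\C^n$ with $F_*\sL=\sL^0$ and
\[C^{-1}\big(d_W(x,x')/\xi\big)^{1+\delta}\le|F(x)-F(x')|\le C\big(d_W(x,x')/\xi\big)^{1-\delta}.\]
\end{thm}

\begin{thm}\label{T:rough}
Let $0<\alpha<1$. Let $\sL$ be a $C^{0,\alpha}$ complex subbundle of rank $r+n$ over an open subset of $\R^N$, with $\sL+\overline\sL=\C T\R^N$. The following are equivalent:
\begin{enumerate}[(i)]
\item Near each point there is a $C^{1,\alpha}$ diffeomorphism taking $\sL$ to $\sL^0$.
\item $\sL$ is weakly integrable.
\item Near each point, $\sL$ is a uniform limit of smooth formally integrable structures.
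\end{enumerate}
\end{thm}

\subsection{Proof Outline}
The chart in Theorem \ref{T:main} is built in three steps. First we turn the bound on loops into a chart where the frame is H\"older continuous (Section \ref{S:real}). Next we straighten $\sL$, by an induction from small scales to large ones (Section \ref{S:nir}). Finally we change the real coordinates so that $\Delta\lambda$ is a derivative of $d\lambda$. All further regularity then follows from (Z1).

Several ideas are borrowed. The division into a real step and a complex step is from \cite{S}. Coordinates chosen by a divergence condition go back to Malgrange \cite{Mal}, and were applied to coframes in \cite{SY}. Lemma \ref{L:lift} is an argument of John \cite{J}, and the function in Lemma \ref{L:dual} is an action potential in the sense of Ma\~n\'e \cite{Man}. Proposition \ref{P:real} uses Campanato's iteration; see \cite{GM}. The induction on scales is in the spirit of Anderson's harmonic radius estimate \cite{A} and of the intrinsic Reifenberg theorem \cite{CC}. The differential equation for the exponential map in Section \ref{S:proofs} is the one used in \cite{TW,SS}.

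\section{Some Elliptic Estimates}
For a continuous matrix function $\mu=(\mu_a^k)$, let $\sL^\mu$ be the span of
\[V_a=D_a+\sum_{k=1}^n\mu_a^k\p_{z_k},\qquad 1\le a\le r+n.\]
Every structure close to $\sL^0$ has this form. A linear change of variables puts any of our structures in this form near a given point, with $\mu=0$ at the point. A \emph{solution} is a $C^1$ function annihilated by $\sL^\mu$.

\begin{lemma}\label{L:sch}
Let $0<\alpha<1$, $p=N/(1-\alpha)$, and $B'\Subset B$. Suppose a vector valued $u\in L^p(B)$ satisfies $\Delta u=\sum_{i,j}\p_i\p_j(a_{ij}u+g_{ij})$. If $\|a\|_{C^{0,\alpha}(B)}$ is small in terms of $N$, $\alpha$, and the number of components, then
\[\|u\|_{C^{0,\alpha}(B')}\le C\big(\|u\|_{L^p(B)}+\|g\|_{C^{0,\alpha}(B)}\big).\]
\end{lemma}
\begin{proof}
By covering and dilation, take $B=B(1)$ and $B'=B(1/2)$. Choose $\chi,\chi'\in C_c^\infty(B)$ with $\chi=1$ on $B'$ and $\chi'=1$ on the support of $\chi$. Apply the Newtonian potential $\Delta^{-1}$ to $\Delta(\chi u)$. This gives
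\[\chi u=\chi'\sum\p_i\p_j\Delta^{-1}(a_{ij}\chi u)+h.\]
Here $h$ consists of $\chi'\sum\p_i\p_j\Delta^{-1}(\chi g_{ij})$ and of terms in which a derivative falls on $\chi$. The latter lie in $W^{1,p}\subset C^{0,\alpha}$. So $\|h\|_{C^{0,\alpha}}$ is bounded by the right side of the claim. On functions supported in $\operatorname{supp}\chi'$, the operator $v\mapsto\chi'\sum\p_i\p_j\Delta^{-1}(a_{ij}v)$ has norm at most $1/2$ both in $L^p$ and in $C^{0,\alpha}$. Hence $\chi u$ equals its Neumann series, which converges in $C^{0,\alpha}$.
\end{proof}

\begin{lemma}\label{L:sol}
Let $B'\Subset B$, and let $w:B\to\C^n$ satisfy $V_aw=0$ for all $a$.
\begin{enumerate}[(a)]
\item If $1<p<\infty$, $w$ is $C^1$, and $\sup|\mu|$ is small in terms of $N,p$, then
\[\|\nabla(w-z)\|_{L^p(B')}\le C\big(\sup_B|w-z|+\sup_B|\mu|\big).\]
\item If $p=N/(1-\alpha)$, $w\in W^{1,p}(B)$, and $\|\mu\|_{C^{0,\alpha}}$ is small in terms of $N,\alpha$, then
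\[\|\nabla(w-z)\|_{C^{0,\alpha}(B')}\le C\big(\|\nabla(w-z)\|_{L^p(B)}+\|\mu\|_{C^{0,\alpha}(B)}\big).\]
\end{enumerate}
\end{lemma}
\begin{proof}
The map $v=w-z$ satisfies $Dv=-\mu\p_zv-\mu$. For a cutoff $\chi$, the Calder\'on--Zygmund inequality gives $\|\nabla(\chi v)\|_p\le C_p\|D(\chi v)\|_p$. Substituting the equation and absorbing the term $\mu\p_z(\chi v)$ proves (a). For (b), apply Lemma \ref{L:sch} to $\Delta\nabla v=-\nabla D^\sharp(\mu\p_zv+\mu)$.
\end{proof}

\begin{lemma}\label{L:gauge}
Let $0<\alpha<1$, let $E\subset\R^N$ be a subspace, and let $\omega_0$ be a vector valued form with constant coefficients. Let $\mathcal G\omega=\sum_i\p_iG_i(\omega)$, where the $G_i$ are constant linear maps into $E$. Suppose that
\[\mathcal G(\mathrm{Lie}_v\omega_0)=\Delta v\quad\text{for all smooth }v:\R^N\to E.\]
If $\eps=\|\omega-\omega_0\|_{C^{0,\alpha}(B(1))}$ is small, there is $v:B(1)\to E$ with $v(0)=0$ and $\|v\|_{C^{1,\alpha}}\le C\eps$ such that the diffeomorphism $\Gamma=\id+v$ satisfies $\mathcal G(\Gamma_*\omega)=0$.
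\end{lemma}
\begin{proof}
Let $J=I+\nabla v$, and let $J_*$ denote its pointwise action on forms. Change variables in the weak form of $\mathcal G(\Gamma_*\omega-\omega_0)=0$. The equation becomes
\[\sum_{i,j}\p_j\Big(\det J\,(J^{-1})_{ji}\,G_i(J_*\omega-\omega_0)\Big)=0.\]
To first order, $J_*\omega-\omega_0$ is $\omega-\omega_0-\mathrm{Lie}_v\omega_0$. So the equation reads
\[\Delta v=\operatorname{div}\big(G(\omega-\omega_0)+Q(\omega-\omega_0,\nabla v)\big),\]
where $Q$ is smooth and vanishes to second order at the origin. Extension and the Newtonian potential give a bounded linear operator $S:C^{0,\alpha}\to C^{1,\alpha}$ with $\Delta Sg=\operatorname{div}g$ and $Sg(0)=0$. On the ball of radius $C\eps$ in $C^{1,\alpha}$, the term $Q$ has norm $O(\eps^2)$ and Lipschitz constant $O(\eps)$. The contraction principle applies.
\end{proof}

\section{Nirenberg's Theorem for Rough Elliptic Structures}\label{S:nir}
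Throughout this section $\mu$ is small. A \emph{chart} for $\sL^\mu$ is a $C^1$ diffeomorphism $F=(t,w)$ onto an open set, where the components of $w$ are solutions. Thus $F_*\sL^\mu=\sL^0$. If $F$ and $F'$ are charts, then $F'\circ F^{-1}$ is harmonic.

Let $e^a$ be the list $dt,d\bar z$. The annihilator of $\sL^\mu$ is spanned by $\theta^k=dz_k-\sum_a\mu_a^ke^a$, and a $\C^n$ valued solution satisfies $dw=(\p_zw)\theta$. So $dw_1,\dots,dw_n$ are independent exactly when $\p_zw$ is invertible, and then $(t,w)$ is locally a chart.

\subsection{Known cases}
\begin{lemma}\label{L:C1}
If $\mu$ is $C^1$ and $\sL^\mu$ is formally integrable, then $\sL^\mu$ is locally integrable.
\end{lemma}
\begin{proof}
For $r=0$ this is contained in \cite[Theorem 1.1]{HT}. In general, we work near $0$. The real vectors in $\sL^\mu$ form a $C^1$ bundle of rank $r$ which is closed under brackets. Its sections $Y_k$ with $Y_kt_l=\delta_{kl}$ commute. Their flows preserve $\sL^\mu$: since $[Y_k,V_a]$ is a combination of the $V_b$, the pullbacks of the $V_a$ under the flow solve a linear differential equation.

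The fields $V_{r+1},\dots,V_{r+n}$ are tangent to $\{t=0\}$, and define there a formally integrable $C^1$ almost complex structure. Take holomorphic coordinates $w$ for it, and extend them to be constant along the flows of the $Y_k$. The extension is $C^1$. It is annihilated by $\sL^\mu$ at the points of $\{t=0\}$, and hence, by invariance, everywhere.
\end{proof}

\begin{lemma}\label{L:smooth}
There is $C_*=C_*(N)$ with the following property. If $\mu$ is smooth, $\|\mu\|_{C^3(B(1))}\le1/C_*$, and $\sL^\mu$ is formally integrable, then there is a solution $w:B(1/C_*)\to\C^n$ with $w(0)=0$, $\p_zw(0)=I$, and $\|w\|_{C^2}\le C_*$.
\end{lemma}
\begin{proof}
A linear change of the variable $z$ and a dilation reduce us to $\mu(0)=0$. Apply \cite[Theorem 7.3]{S2}, restated as \cite[Theorem 11.4]{S}, with $s_0=1$. It gives a diffeomorphism $\Phi_1$ from $B(1)$ onto an open subset of $B(1)$ with $\Phi_1(0)=0$, $d\Phi_1(0)=K_1^{-1}I$, and $\Phi_1^*\sL^\mu=\sL^0$. Here $K_1\ge1$ and $\|\Phi_1\|_{\Zy^3}$ are bounded in terms of $N$ and $\|\mu\|_{\Zy^2}$. By the inverse function theorem, $\Phi_1^{-1}$ is bounded in $C^2$ on a ball of fixed radius. Let $w$ be the $\C^n$ component of $K_1^{-1}\Phi_1^{-1}$.
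\end{proof}

\subsection{Charts of uniform size}
\begin{thm}\label{T:Linf}
There is $c=c(N)\in(0,1)$, and for each $\delta\in(0,\frac12)$ an $\eps=\eps(N,\delta)>0$, with the following property. Suppose $\mu$ is continuous on $B(1)$, $\sup|\mu|\le\eps$, and $\sL^\mu$ is locally integrable. Then there is a chart $F$ on $B(c)$ with $|F-\id|\le\delta$ and
\begin{equation}\label{e:biH}
|x-x'|^{1+\delta}\le|F(x)-F(x')|\le|x-x'|^{1-\delta}.
\end{equation}
\end{thm}

Call a ball $B(x,\rho)$ \emph{good} if it carries a chart $F$ with $|F-\id|\le\delta\rho$. We often use a consequence of Brouwer's theorem: if $F$ is continuous and $|F-\id|\le\delta$ on $B(x,\rho)$, then its image contains $B(x,\rho-\delta)$.

\begin{lemma}\label{L:step}
There are $R\ge20$ and $\delta_1>0$, depending only on $N$, with the following property. Let $\delta\le\delta_1$, and let $\sup|\mu|$ be small in terms of $N$ and $\delta$. If $B(y,\rho)$ is good whenever $|y-x|\le R\rho$, then $B(x,2\rho)$ is good.
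\end{lemma}
\begin{proof}
The statement is invariant under translations and dilations, so let $x=0$ and $\rho=1$. Constants $C$ depend only on $N$, and in particular not on $R$. We take $\delta\le1/100$.

\emph{Step 1: gluing.} Let $\{y_i\}$ be a maximal $\frac1{10}$-separated subset of $\overline{B(R)}$. Let $F_i$ be a chart on $B(y_i,1)$ with $|F_i-\id|\le\delta$. Fix $\chi\in C_c^\infty(B(1/4))$ with $\chi\ge0$ and $\chi=1$ on $B(1/5)$. Put $\chi_i=\chi(F_i-y_i)$, extended by zero. On $B(R)$ we have $\sum\chi_i\ge1$, and we define
\[H=\sum_i\chi_iF_i\Big/\sum_i\chi_i.\]
Then $|H-\id|\le\delta$, and the $\R^r$ component of $H$ is $t$.

Fix $j$ with $|y_j|\le R-1$, and consider $H_j=H\circ F_j^{-1}$ on $B(y_j,1/5)$. Only indices $i$ with $|y_i-y_j|\le1/2$ contribute, and there are at most $C$ of them. For these, $F_i\circ F_j^{-1}-\id$ is defined on $B(y_j,2/5)$, where it is harmonic and bounded by $2\delta$. Since $\chi_i\circ F_j^{-1}=\chi(F_i\circ F_j^{-1}-y_i)$, it follows that $H_j$ is smooth and
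\[\|H_j-\id\|_{C^4(B(y_j,1/5))}\le C\delta.\]
So, for small $\delta$, $H=H_j\circ F_j$ is a $C^1$ diffeomorphism on $B(y_j,1/5-\delta)$. Two points of $B(R-2)$ with the same image under $H$ are within $2\delta$ of each other, and so lie in one such ball. Hence $H$ is a diffeomorphism from $B(R-2)$ onto an open set containing $B(R-3)$.

Locally $H_*\sL^\mu=(H_j)_*\sL^0$. Therefore $H_*\sL^\mu=\sL^{\tilde\mu}$ is smooth and formally integrable, and
\[\|\tilde\mu\|_{C^3(B(R-3))}\le C\delta.\]

\emph{Step 2: a larger chart.} Apply Lemma \ref{L:smooth} to $\tilde\mu((R-3)\,\cdot)$. This is allowed when $CR^3\delta\le1/C_*$. We get a solution $\tilde w$ for $\sL^{\tilde\mu}$ on $B((R-3)/C_*)$ with $\tilde w(0)=0$, $\p_z\tilde w(0)=I$, and $|\nabla^2\tilde w|\le C_*/(R-3)$. The equation at $0$ gives $|D\tilde w(0)|\le C\delta$.

Let $\kappa=\kappa(N)$ be a small constant, chosen in Step 3. Take $R$ large and then $\delta_1\le\kappa/2$ small. Then $\tilde w$ is defined on $B(10)$, and $|\nabla(\tilde w-z)|\le\kappa/20$ there. So $(t,\tilde w)$ is a diffeomorphism on $B(10)$, and
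\[F=(t,w):=(t,\tilde w)\circ H\]
is a chart for $\sL^\mu$ on $B(9)$ with $|F-\id|\le\kappa$.

\emph{Step 3: restoring the error.} We claim that, if $\sup|\mu|$ is small in terms of $N$ and $\delta$, there is $h:B(8)\to\C^n$ with $Dh=0$ and $|w-h|\le\delta$. Otherwise there would be coefficients $\mu_k\to0$ uniformly, and solutions $w_k$ on $B(9)$ with $|w_k-z|\le1$, for which this fails. By Lemma \ref{L:sol}(a) with $p=2N$, a subsequence converges weakly in $W^{1,2N}(B(8))$ and uniformly on $B(8)$. Its limit $h$ satisfies $Dh=0$, a contradiction.

The map $P=(t,h)$ is harmonic, and $|P-\id|\le2\kappa$ on $B(8)$. Choose $\kappa$ so small that this forces $|\nabla P-I|\le1/2$ on $B(7)$. Then $P$ is a diffeomorphism on $B(7)$ which preserves $\sL^0$. Its image contains $B(6)$, and $|P(y)-P(y')|\ge|y-y'|/2$. Hence $P^{-1}\circ F$ is a chart on $B(2)$, and
\[|P^{-1}(F(y))-y|\le2|F(y)-P(y)|\le2\delta.\qedhere\]
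\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Linf}]
We may assume $\delta\le\delta_1$. First, all sufficiently small balls centered in $\overline{B(1/2)}$ are good. Indeed, cover $\overline{B(1/2)}$ by finitely many open sets, each relatively compact in the domain of a solution $w$ with $\p_zw$ invertible. For $x$ in such a set, put
\[w_x=z(x)+(\p_zw(x))^{-1}(w-w(x)).\]
The equation gives $|\nabla(w_x-z)(x)|\le C\eps\le\delta/2$. By uniform continuity, $|\nabla(w_x-z)|\le\delta$ on a ball about $x$ whose radius is independent of $x$. On this ball and all smaller ones, $(t,w_x)$ is the required chart. The radius depends on $\mu$, but this will not matter.

Let $\rho_k=2^{-k}/(2R)$. Consider the statement that $B(x,\rho_k)$ is good whenever $|x|\le1/2-R\rho_k$. It holds for large $k$. By Lemma \ref{L:step}, its truth for $k+1$ implies its truth for $k$. So it holds for all $k\ge0$. In particular there is a chart $F$ on $B(\rho_0)$ with $|F-\id|\le\delta\rho_0$.

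Put $c=\rho_1$, and let $x\ne x'$ lie in $B(c)$. Let $F_1=F$, and for $k\ge2$ let $F_k$ be a chart showing that $B(x,\rho_k)$ is good. The map $F_{k-1}\circ F_k^{-1}-\id$ is harmonic and bounded by $5\delta\rho_k$ on $B(x,3\rho_k/4)$. So its gradient is at most $C\delta$ on $B(x,\rho_k/2)$.

Let $l$ be the largest integer $\ge2$ with $|x-x'|\le\rho_l/4$, and let $l=1$ if there is none. For $2\le k\le l$, both $F_k(x)$ and $F_k(x')$ lie in $B(x,\rho_k/2)$. Thus passing from $F_k$ to $F_{k-1}$ changes their distance by a factor $1+O(\delta)$. Since $|x-x'|>\rho_l/8$, we also have $|F_l(x)-F_l(x')|=(1+O(\delta))|x-x'|$. Therefore
\[(1-C\delta)^l\le\frac{|F(x)-F(x')|}{|x-x'|}\le(1+C\delta)^l,\qquad 2^l\le|x-x'|^{-1}.\]
This is \eqref{e:biH} with $C\delta$ in place of $\delta$. Starting from a smaller $\delta$ completes the proof.
\end{proof}

\subsection{H\"older structures}
\begin{proof}[Proof of Theorem \ref{T:rough}]
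Assume (i), and let $w$ be the $\C^n$ component of the diffeomorphism. Then $\Omega=dw_1\wedge\dots\wedge dw_n$ gives (ii), and the annihilators of the differentials of mollifications of $w$ give (iii).

For the converses, a linear change and a dilation allow us to take $\sL=\sL^\mu$ with $\|\mu\|_{C^{0,\alpha}(B(1))}$ as small as we wish. By Lemma \ref{L:sol}(b), every solution is $C^{1,\alpha}$. So it is enough to prove that $\sL$ is locally integrable near $0$.

(iii)$\Rightarrow$(i). We may assume $\mu_k\to\mu$ uniformly on $B(1)$, with $\sL^{\mu_k}$ locally integrable by Lemma \ref{L:C1}. Theorem \ref{T:Linf} gives solutions $w_k$ for $\sL^{\mu_k}$ on $B(c)$ with $\sup|w_k-z|$ small. By Lemma \ref{L:sol}(a), the $w_k-z$ are small in $W^{1,p}(B(c/2))$, where $p=N/(1-\alpha)$. A weak limit $w$ satisfies $V_aw=0$. By Lemma \ref{L:sol}(b), $w-z$ is small in $C^{1,\alpha}(B(c/4))$, so $\p_zw$ is invertible.

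(ii)$\Rightarrow$(i). Write $\Omega=f\,\theta^1\wedge\dots\wedge\theta^n$, with $f$ continuous and $f(0)=1$, and put $\nu=f\mu$. Evaluate $d\Omega=0$ on $D_a$ and all the $\p_{z_l}$, and then on $D_a$, $D_b$, and the $\p_{z_l}$ with $l\ne k$. In the sense of distributions this gives
\begin{align}
D_af+\sum_l\p_{z_l}\nu_a^l&=0,\label{e:c1}\\
D_a\nu_b^k-D_b\nu_a^k+\sum_l\p_{z_l}\frac{\nu_a^l\nu_b^k-\nu_b^l\nu_a^k}{f}&=0.\label{e:c2}
\end{align}
By \eqref{e:c1}, $\Delta f=-\sum D_a^\sharp\p_{z_l}(\mu_a^lf)$. So $f$ is locally $C^{0,\alpha}$, by Lemma \ref{L:sch}. After another dilation, $\Omega$ is close to $\Omega_0=dz_1\wedge\dots\wedge dz_n$ in $C^{0,\alpha}(B(1))$.

For any $n$-form $\omega$, let $-\nu_a^k(\omega)$ be its value on $\p_{z_1},\dots,\p_{z_n}$ with $\p_{z_k}$ replaced by $D_a$. Then $\nu(\Omega)=\nu$. For $v$ with values in $E=\{0\}\times\C^n$, we have $\nu_a^k(\mathrm{Lie}_v\Omega_0)=-D_av_k$. So Lemma \ref{L:gauge} applies to $(\mathcal G\omega)_k=-\sum_aD_a^\sharp\nu_a^k(\omega)$. After the resulting $C^{1,\alpha}$ change of variables, $f-1$ and $\nu$ are still small in $C^{0,\alpha}(B(1/2))$, equations \eqref{e:c1} and \eqref{e:c2} still hold, and in addition
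\[\sum_aD_a^\sharp\nu_a^k=0.\]

Apply $D_a^\sharp$ to \eqref{e:c1} and \eqref{e:c2} and sum over $a$. We find that $f$ is harmonic, and that
\[\Delta\nu=\sum_{i,j}\p_i\p_j\big(Q_{ij}(\nu)/f\big)\]
for certain quadratic forms $Q_{ij}$. Hence $u=\nu(\cdot+h)-\nu$ satisfies an equation as in Lemma \ref{L:sch}, with $a$ small and with $g=O(|h|)$ locally in $C^{0,\alpha}$. On interior balls $B'\Subset B$,
\[\|u\|_{C^{0,\alpha}(B')}\le C\big(\sup_B|u|+|h|\big).\]
So if $\nu$ is locally $C^{0,\beta}$ with $\beta<1$, its second differences are locally $O(|h|^{\alpha+\beta})$, and $\nu$ is locally $\Zy^{\alpha+\beta}$. After finitely many steps, $\nu$ is $C^1$.

Now \eqref{e:c1} gives $fV_ag=D_a(fg)+\sum_l\p_{z_l}(\nu_a^lg)$ for every $C^1$ function $g$. Thus \eqref{e:c2} says $f(V_a\mu_b^k-V_b\mu_a^k)=0$, that is, $[V_a,V_b]=0$. Lemma \ref{L:C1} completes the proof.
\end{proof}

\section{The Real Case}\label{S:real}
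In this section $W$ is any frame on a $C^1$ manifold $M$.

\begin{lemma}\label{L:lift}
\begin{enumerate}[(a)]
\item Let $\psi:B(\rho)\to M$ be $C^1$, with $\psi(0)=x$ and $|\psi^*\lambda-I|\le1/2$. Every curve from $x$ of length $\ell<\rho/2$ lifts through $\psi$ to a curve from $0$ of Euclidean length at most $2\ell$. For $\sigma\le\rho$,
\[B_W(x,\sigma/2)\subset\psi(B(\sigma))\subset B_W(x,2\sigma).\]
\item Let $B_W(x,\rho)$ be relatively compact. Let $f:B_W(x,\rho)\to\R^N$ be $C^1$, with $f(x)=0$ and $|df\circ\lambda^{-1}-I|\le1/3$. Then there is a $C^1$ diffeomorphism $\psi$ from $B(\rho/2)$ onto an open subset of $B_W(x,\rho)$ with $\psi(0)=x$ and $f\circ\psi=\id$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $\psi$ in (a) and $f$ in (b) are local diffeomorphisms, so a lift can be continued as long as it stays in a compact subset of the domain. In (a), lifting at most doubles the speed, so the lift stays in $\overline{B(2\ell)}$. The inclusions follow. In (b), the lift from $x$ of the segment $[0,y]$, where $|y|<\rho/2$, has length less than $3\rho/4$. It stays in the compact set $\{d_W(x,\cdot)\le3\rho/4\}$. Its endpoint $\psi(y)$ is continuous in $y$ and satisfies $f(\psi(y))=y$. Hence $\psi$ is an injective local diffeomorphism.
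\end{proof}

\begin{lemma}\label{L:dual}
Suppose $B_W(x,\rho)$ is relatively compact, and $|\oint_\gamma\lambda|\le\eps\,\ell(\gamma)$ for every loop in it of length at most $3\rho$. If $\eps>0$ is small in terms of $N$, there is a $C^1$ diffeomorphism $\psi$ from $B(\rho/2)$ onto an open subset of $B_W(x,\rho)$ with $\psi(0)=x$ and $|\psi^*\lambda-I|\le C\eps$.
\end{lemma}
\begin{proof}
All curves in this proof lie in $B_W(x,\rho)$. Cut a loop of length $\ell>3\rho$ into at most $2\ell/\rho$ arcs of length at most $\rho$. Join the division points to $x$ by curves of length less than $\rho$. Summing over the resulting loops shows that $|\oint_\gamma\lambda|\le6\eps\,\ell(\gamma)$ for loops of every length. Define
\[f^j(x')=\inf\Big\{\int_\gamma\lambda^j+6\eps\,\ell(\gamma):\ \gamma\text{ joins }x\text{ to }x'\Big\}.\]
This is finite, as we see by closing each $\gamma$ with one fixed curve from $x'$ to $x$. If $\sigma$ joins $x'$ to $x''$, then appending $\sigma$ or its reverse gives
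\[\Big|f^j(x'')-f^j(x')-\int_\sigma\lambda^j\Big|\le6\eps\,\ell(\sigma).\]
So $f^j$ is locally Lipschitz, and $|(df^j-\lambda^j)\circ\lambda^{-1}|\le6\eps$ almost everywhere. This condition on $df^j$ is convex, and $\lambda$ is continuous. Mollifying in charts and using a locally finite partition of unity, we therefore obtain $C^1$ functions satisfying it with $7\eps$. Subtract their values at $x$ and apply Lemma \ref{L:lift}(b).
\end{proof}

\begin{prop}\label{P:real}
Let $0<\alpha<1$. Suppose $B_W(x_0,1)$ is relatively compact, and $|\oint_\gamma\lambda|\le\eps\,\ell(\gamma)^{1+\alpha}$ for every loop in it. If $\eps>0$ is small in terms of $N$ and $\alpha$, there is a $C^1$ diffeomorphism $\Psi_1$ from $B(1/16)$ onto an open subset of $B_W(x_0,1)$ with $\Psi_1(0)=x_0$ and
\[\|\Psi_1^*\lambda-I\|_{C^{0,\alpha}(B(1/16))}\le C(N,\alpha)\,\eps.\]
\end{prop}
\begin{proof}
Whenever $B_W(x,\rho)\subset B_W(x_0,1)$ and $\rho\le1$, Lemma \ref{L:dual} gives a map $\psi_{x,\rho}$ on $B(\rho/2)$ with $|\psi_{x,\rho}^*\lambda-I|\le C\eps\rho^\alpha$. Give $M$ the measure $|\lambda^1\wedge\dots\wedge\lambda^N|$. For $x\in B_W(x_0,1/8)$ and $\rho\le1/8$, the measure of $B_W(x,\rho)$ is comparable to $\rho^N$. This follows from Lemma \ref{L:lift}(a), applied to $\psi_{x,4\rho}$.

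Let $\psi_0=\psi_{x_0,1}$ and $V=\psi_0(B(1/2))\supset B_W(x_0,1/4)$. For $u:V\to\R^N$, write $G=du\circ\lambda^{-1}$. Let $u$ minimize $\int_V|G|^2$, with the Hilbert--Schmidt norm, subject to $u\circ\psi_0-\id\in H^1_0(B(1/2))$.

Suppose $\psi=\psi_{x,\rho}$ has its image in $V$, and put $\Lambda=\psi^*\lambda$ and $v=u\circ\psi$. Then $\nabla v=(G\circ\psi)\Lambda$. The components of $v$ solve $\operatorname{div}(a\nabla v)=0$, where $a=|\det\Lambda|(\Lambda^\top\Lambda)^{-1}=I+O(\eps\rho^\alpha)$. Let $h$ be harmonic on $B(\rho/2)$ with $v-h\in H_0^1$. Testing both equations with $v-h$ gives $\|\nabla v-\nabla h\|_2\le C\eps\rho^\alpha\|\nabla v\|_2$. Hence
\begin{equation}\label{e:harm}
\|G\circ\psi-\nabla h\|_{L^2(B(\rho/2))}\le C\eps\rho^\alpha\|G\circ\psi\|_{L^2(B(\rho/2))}.
\end{equation}
For $\psi=\psi_0$ we have $h=\id$, and so $\|G-I\|_{L^2(V)}\le C\eps$.

Fix $x\in B_W(x_0,1/8)$. For $\rho\le1/8$, let $G_\rho$ be the mean of $G$ on $B_W(x,\rho)$, and let $E(\rho)^2$ be the mean of $|G-G_\rho|^2$ there. Let $\vartheta\le1/8$. We have $B_W(x,\vartheta\rho)\subset\psi_{x,\rho}(B(2\vartheta\rho))$, and the interior estimate for harmonic functions gives
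\[\sup_{B(2\vartheta\rho)}|\nabla h-\nabla h(0)|\le C\vartheta\rho^{-N/2}\|\nabla h-G_\rho\|_{L^2(B(\rho/2))}.\]
Together with \eqref{e:harm}, this yields the first of the inequalities
\begin{align*}
E(\vartheta\rho)&\le C_0\vartheta E(\rho)+C_0\vartheta^{-N/2}\eps\rho^\alpha\big(E(\rho)+|G_\rho|\big),\\
|G_{\vartheta\rho}-G_\rho|&\le C_0\vartheta^{-N/2}E(\rho).
\end{align*}
The second follows from the volume estimate. Here $C_0$ depends only on $N$.

Fix $\vartheta$ with $C_0\vartheta\le\vartheta^\alpha/2$. Put $\rho_k=\vartheta^k/8$ and $e_k=\rho_k^{-\alpha}E(\rho_k)$. Initially $e_0+|G_{\rho_0}-I|\le C\eps$. As long as $E(\rho_k)+|G_{\rho_k}-I|\le1$, we have
\[e_{k+1}\le e_k/2+C\eps,\qquad|G_{\rho_{k+1}}-G_{\rho_k}|\le Ce_k\rho_k^\alpha.\]
For small $\eps$, induction gives $e_k+|G_{\rho_k}-I|\le C\eps$ for all $k$.

Thus $E(\rho)\le C\eps\rho^\alpha$, and $G_\rho$ converges as $\rho\to0$ with error $O(\eps\rho^\alpha)$. By Lebesgue's theorem the limit is a representative of $G$. Comparing the means on $B_W(x,d)\subset B_W(x',2d)$, where $d=d_W(x,x')\le1/16$, we obtain on $B_W(x_0,1/8)$
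\[|G-I|\le C\eps,\qquad|G(x)-G(x')|\le C\eps\,d_W(x,x')^\alpha.\]
So $u$ is $C^1$ there. Lemma \ref{L:lift}(b), applied to $u-u(x_0)$, gives $\Psi_1$. It is $2$-Lipschitz and $\Psi_1^*\lambda=(G\circ\Psi_1)^{-1}$, which proves the estimate.
\end{proof}

\section{Proofs of the Main Results}\label{S:proofs}
\begin{proof}[Proof of Theorem \ref{T:main}]
Put $\alpha=\min\{s_0+1,1/2\}$. By \eqref{e:mono}, $\cN_{\alpha-1}(U)\lesssim_{\{s_0\}}1$.

\emph{Step 1: the chart.} Let $\eps>0$ be small. We write $o(1)$ for quantities that tend to zero with $\eps$, at a rate depending only on $N$ and $\alpha$. Choose $\kappa\in(0,\xi]$ with $\kappa^\alpha\cN_{\alpha-1}(U)\le\eps$. The frame $\kappa W$ has coframe $\lambda/\kappa$ and satisfies the hypotheses of Proposition \ref{P:real}. Let $\Psi_1$ be the resulting map.

We have $\Psi_1^*\sL=\sL^\mu$ with $\|\mu\|_{C^{0,\alpha}}\le C\eps$. This structure is weakly integrable, and so is locally integrable by Theorem \ref{T:rough}. Theorem \ref{T:Linf}, after a dilation, gives a chart $F$ on $B(c/16)$ with $\sup|F-\id|=o(1)$. By Lemma \ref{L:sol},
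\[\|F-\id\|_{C^{1,\alpha}(B(c/32))}=o(1).\]
Subtract a constant so that $F(0)=0$. On $B(c/64)$, the map $\Psi_2=\Psi_1\circ F^{-1}$ satisfies $\Psi_2^*\sL=\sL^0$ and $\|\Psi_2^*\lambda/\kappa-I\|_{C^{0,\alpha}}=o(1)$.

Now apply Lemma \ref{L:gauge}, dilated to $B(c/64)$. Take $\omega=(\Psi_2^*\lambda^k/\kappa)_{k\le r}$, $\omega_0=(dt_k)_{k\le r}$, and $E=\R^r\times\{0\}$, and let $\mathcal G$ be the divergence of each form. The hypothesis holds because $\mathrm{Lie}_v\omega_0=dv$. The resulting map $\Gamma$ leaves $z$ unchanged, so it preserves $\sL^0$. On $B(4)$, put
\[\Psi(y)=\Psi_2\circ\Gamma^{-1}(cy/512),\qquad K_0=512/(c\kappa),\qquad\Lambda=K_0\Psi^*\lambda.\]
Fix $\eps=\eps(N,\alpha)$ so small that $\|\Lambda-I\|_{C^{0,\alpha}(B(4))}\le1/10$. Then $K_0$ can be taken $\{s_0\}$-admissible. We have $\Psi^*\sL=\sL^0$, and the first $r$ rows of $\Lambda$ are divergence free.

\emph{Step 2: an equation for $\Lambda$.} For $k\le r$, the divergence condition gives
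\[\Delta\Lambda_{kj}=\sum_i\p_i(\p_i\Lambda_{kj}-\p_j\Lambda_{ki}).\]
For $j\le n$, the form $\omega^j=\Psi^*(\lambda^{r+j}+i\lambda^{r+n+j})$ annihilates $\sL^0$, so $\omega^j=\sum_kg_k^j\,dz_k$. Then $D_ag_k^j=d\omega^j(D_a,\p_{z_k})$, and hence
\[\Delta g_k^j=\sum_aD_a^\sharp\big(d\omega^j(D_a,\p_{z_k})\big).\]
These identities account for all the rows of $\Lambda$. So there is a homogeneous first order operator $\mathcal P$, with constant coefficients depending only on $r$ and $n$, such that
\begin{equation}\label{e:key}
\Delta\Lambda=K_0\,\mathcal P(d\Psi^*\lambda).
\end{equation}
We use this to prove
\begin{equation}\label{e:reg}
\|\Lambda\|_{\Zy^{s+1}(B(2))}\lesssim_{\{s\}}1,\qquad s\ge s_0.
\end{equation}

\emph{Step 3: the case $s\le0$.} Fix $B(x,\rho)\subset B(4)$ with $\rho\le1$. Let $\gamma$ be a loop in this ball, based at $x$, of Euclidean length at most $6\rho$. Since $K_0\ge12$, we have $\ell(\Psi\circ\gamma)\le\rho$.

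If $s<0$, put $\omega=0$. If $s=0$, let $T$ be as in Definition \ref{D:N} for the point $\Psi(x)$ and the radius $\rho$, and put
\[\omega=K_0^{-2}\,T\big(\Lambda(x)(y-x)\otimes\Lambda(x)\,dy\big).\]
Since $\Lambda$ is $C^{0,\alpha}$, the integral $\oint_\gamma\omega$ differs from $T\mathbf a(\Psi\circ\gamma)$ by at most $C|T|\rho^{2+\alpha}\lesssim_{\{0\}}\rho^2$. In either case $d\omega$ is constant, and $\beta=\Psi^*\lambda-\omega$ satisfies $|\oint_\gamma\beta|\lesssim_{\{s\}}\rho^{2+s}$.

For $y\in B(x,\rho)$ and $i\ne j$, consider the rectangle obtained from $y$ by letting the $i$th coordinate range from $x_i$ to $y_i$, and the $j$th from $x_j$ to $y_j$. Let $I_{ij}(y)$ be the integral of $\beta$ around its oriented boundary. Joining the rectangle to $x$ by a segment, we see that $|I_{ij}|\lesssim_{\{s\}}\rho^{2+s}$. Moreover
\[\p_i\p_jI_{ij}=\p_i\beta_j-\p_j\beta_i\]
as distributions. This is Stokes' theorem for smooth $\beta$, and follows in general by approximation.

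By \eqref{e:key}, $\Delta\Lambda=K_0\mathcal P(d\beta)$ is therefore a combination of third derivatives of the $I_{ij}$. So for $\varphi\in C_c^\infty(B(x,\rho))$,
\[|\langle\Delta\Lambda,\varphi\rangle|\lesssim_{\{s\}}\rho^{N+2+s}\sup|\nabla^3\varphi|.\]
By (Z2), $\Delta\Lambda$ is bounded in $\Zy^{s-1}(B(3))$. Then (Z1) gives \eqref{e:reg}.

\emph{Step 4: the case $s>0$.} Write $s=k+\sigma$ with $0<\sigma\le1$. The coefficients of $d\Psi^*\lambda$ are sums of products of one function $c_{ij}^l\circ\Psi$ and two entries of $K_0^{-1}\Lambda$. They are bounded, so \eqref{e:key} and (Z1) bound $\Lambda$ in $\Zy^1(B(3))\subset\Zy^\sigma(B(3))$.

Suppose $\Lambda$ is bounded in $\Zy^{k'+\sigma}$ on some ball, where $0\le k'\le k$. By Lemma \ref{L:comp}, so is $c_{ij}^l\circ\Psi$, and hence so is $d\Psi^*\lambda$. By \eqref{e:key} and (Z1), $\Lambda$ is bounded in $\Zy^{k'+1+\sigma}$ on any smaller ball. Doing this $k+1$ times, on balls between $B(3)$ and $B(2)$, proves \eqref{e:reg}.

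\emph{Step 5: normalization.} Each matrix $\Lambda(y)$ preserves $\sL^0$. For $0<\tau\le1$ and $y\in B(1)$, put
\[\Phi(y)=\Psi(\tau\Lambda(0)^{-1}y),\qquad K=K_0/\tau,\qquad\tilde\Lambda(y)=\Lambda(\tau\Lambda(0)^{-1}y)\Lambda(0)^{-1}.\]
Then $\Phi^*\lambda=K^{-1}\tilde\Lambda$, $\tilde\Lambda(0)=I$, and $|\tilde\Lambda-I|\le1/2$. Lemma \ref{L:lift}(a), applied to the coframe $K\lambda$, gives (i).

Since $\tilde\Lambda$ preserves $\sL^0$, we can define $\cA$ by $\tilde\Lambda D_a=\sum_b(I+\cA)_{ab}D_b$. This is \eqref{e:A}. Write $s_0+1=k+\sigma$ with $0<\sigma\le1$. Since $\cA(0)=0$, the definition of the norm and \eqref{e:reg} give $\|\cA\|_{\Zy^{s_0+1}}\lesssim_{\{s_0\}}\tau^{\sigma/2}$. An $\{s_0\}$-admissible choice of $\tau$ proves (ii).

The coefficients of $\Phi^*W_j$ are entries of $K\tilde\Lambda^{-1}$, so (iii) follows from \eqref{e:reg}. Lemma \ref{L:comp} then gives (iv).
\end{proof}

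\begin{proof}[Proof of Theorem \ref{T:bdd}]
We use the first part of Street's theorem \cite[Theorem 4.5(i)--(iii)]{S}, which needs no regularity of the coefficients. It gives a $\{0\}$-admissible $\chi\in(0,\xi]$ with the following properties. The set $M=B_W(x_0,\chi)$ is open in the $C^2$ manifold $B_{X,L}(x_0,\xi)$. On $M$, $W$ is a frame, and $X_1,\dots,X_r,L_1,\dots,L_n$ is a basis of $\sL$. The wedge product of any $N$ of the $\widehat W_j$ is at most an admissible constant times that of $W$.

List $W$ first in $\widehat W$. By Cramer's rule, $\widehat W_j=\sum_{l\le N}b_j^lW_l$, where $b_j^l$ is $C^1$ and $|b_j^l|\lesssim_{\{0\}}1$. By (b), $[\widehat W_i,\widehat W_j]=\sum_p\tilde c_{ij}^p\widehat W_p$, where the $\tilde c$ are constant linear combinations of the real and imaginary parts of the $c^{a,l}_{j,k}$. So the structure coefficients $\hat c$ of $W$ and the derivatives of $b$ are
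\begin{equation}\label{e:b}
\hat c_{ik}^l=\sum_p\tilde c_{ik}^pb_p^l,\qquad W_ib_j^l=\sum_p\tilde c_{ij}^pb_p^l-\sum_{k\le N}b_j^k\hat c_{ik}^l.
\end{equation}
Let $A\ge1$ be a $\{0\}$-admissible bound for $\hat c$ as a bilinear map on $\R^N$.

Consider the $C^1$ map $E_x(y)=e^{y\cdot W}x$, on any ball about $0$ where it exists in $M$. Fix $y$ and $v$. In local coordinates, $Y(\tau)=\tau\,dE_x(\tau y)v$ solves the variational equation $Y'=v\cdot W+d(y\cdot W)Y$. Writing $Y=\sum_kp_kW_k$, this becomes
\[p'=v-\hat c(y,p),\qquad p(0)=0.\]
Gronwall's inequality gives $|p(1)-v|\le(e^{A|y|}-1)|v|$. Since $p(1)=(E_x^*\lambda)(y)v$,
\begin{equation}\label{e:exp}
|E_x^*\lambda(y)-I|\le2A|y|\qquad\text{for }|y|\le1/(4A).
\end{equation}

Put $\rho=\min\{\eta,\chi,\delta_0,1/(4A)\}$. By (d), $E_{x_0}$ maps $B(\rho)$ into $M$. By \eqref{e:exp} and Lemma \ref{L:lift}(a), $B_W(x_0,\rho/4)\subset E_{x_0}(B(\rho/2))$. So this ball is relatively compact in $M$. Let $U=B_W(x_0,\rho/8)$. For each $x\in U$, the map $E_x$ then exists on $B(\rho/8)$.

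Let $\gamma$ be a loop in $U$, based at $x$, of length $\ell<\rho/16$. It lifts through $E_x$ to a curve $\tilde\gamma$ from $0$ of length at most $2\ell$. The endpoint $y$ satisfies $e^{y\cdot W}x=x$, so $y=0$ by (e). Thus $\tilde\gamma$ is closed, and \eqref{e:exp} gives
\[\Big|\oint_\gamma\lambda\Big|=\Big|\oint_{\tilde\gamma}(E_x^*\lambda-I)\,dy\Big|\le8A\ell^2.\]
For longer loops, $|\oint_\gamma\lambda|\le\ell\le16\ell^2/\rho$. Taking $T=0$ in Definition \ref{D:N}, we conclude that $\cN_0(U)\lesssim_{\{0\}}1$.

By \eqref{e:b}, the $W_ib_j^l$ are bounded, so $\|b\|_{\Zy^1_W(U)}\lesssim_{\{0\}}1$. Let $s>0$. If $b$ is bounded in $\Zy^\sigma_W(U)$ with $\sigma\le s$, then \eqref{e:b} and the algebra property bound $b$ in $\Zy^{\sigma+1}_W(U)$. Iterating,
\[\|b\|_{\Zy^{s+1}_W(U)}+\cN_s(U)\lesssim_{\{s\}}1,\qquad s\ge0.\]

By Lemma \ref{L:C1}, $\sL$ is weakly integrable. Apply Theorem \ref{T:main} on $U$ with $s_0=0$. This gives (ii), and also (iii), on using Theorem \ref{T:main}(iv) for the $b_j^l$. It also gives (i), except for the first inclusion.

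For that inclusion, take a curve defining a point of $B_{X,L}(x_0,\xi_2)$. As long as it stays in $U$, its length with respect to $W$ is at most $C\xi_2$, with $C$ admissible, because $b$ is bounded. Choose $\xi_2\le\xi$ with $C\xi_2<\min\{1/(2K),\rho/8\}$. Then the curve stays in the compact subset $\{d_W(x_0,\cdot)\le C\xi_2\}$ of $U$, and ends in $B_W(x_0,1/(2K))$.

Finally, $\p_i\Phi=\sum_j(\Phi^*\lambda)_{ji}\,W_j\circ\Phi$. If (iii) applies with some $s>0$, the right side is $C^1$, and so $\Phi$ is $C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:end}]
Multiplying $W$ by $\xi$, we may assume $\xi=1$. Lemma \ref{L:dual} gives $\psi:B(1/2)\to U$ with $|\psi^*\lambda-I|\le C\eps$. So $\psi^*\sL=\sL^\mu$ with $\sup|\mu|\le C\eps$. By Lemma \ref{L:lift}(a), the image of $\psi$ contains $B_W(x_0,1/4)$. Almost minimizing curves between points of $B_W(x_0,1/16)$ stay in this image, so $\psi^{-1}$ is $2$-bi-Lipschitz on $B_W(x_0,1/16)$. Compose $\psi^{-1}$ with the chart from Theorem \ref{T:Linf}, dilated to $B(1/2)$.
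\end{proof}

\section{Sharpness}
\begin{proof}[Proof of Theorem \ref{T:conv}]
A curve from $x_0$ of length less than $1/(4A)$ cannot leave $\Phi(B(1/4))$. So $U$ is relatively compact. The components $z_j\circ\Phi^{-1}$ show that $\sL$ is locally integrable on $U$. We work in the coordinates $y$. A loop $\gamma$ in $U$, based at $y_0$, has Euclidean length at most $A\ell(\gamma)$.

For $s<0$, the bound follows from $\oint_\gamma\lambda=\oint_\gamma(\Lambda-\Lambda(y_0))\,dy$ and the H\"older continuity of $\Lambda$.

Let $s=0$ and $\ell(\gamma)\le\rho$. If $A\rho\ge1/4$, take $T=0$. Otherwise mollify $\Lambda$ at scale $A\rho$ with an even kernel. Since $\Lambda\in\Zy^1$, the mollification is within $C\rho$ of $\Lambda$, its gradient is at most $C\log(e/\rho)$, and its Hessian is at most $C/\rho$. So on $B(y_0,A\rho)$, $\Lambda$ is within $C\rho$ of an affine function with slope at most $C\log(e/\rho)$. Put $\mathbf a_0=\oint_\gamma(y-y_0)\otimes dy$. We get a linear map $S$, independent of $\gamma$ and with $|S|\le C\log(e/\rho)$, such that
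\[\oint_\gamma\lambda=S\mathbf a_0+O(\rho^2),\qquad\mathbf a(\gamma)=\Lambda(y_0)^{\otimes2}\mathbf a_0+O(\rho^{5/2}).\]
Take $T=S\circ(\Lambda(y_0)^{-1})^{\otimes2}$.

For $s>0$, the previous case bounds $\cN_0(U)$. The functions $c_{jk}^l\circ\Phi$ are polynomials in $\Lambda^{-1}$ and $\nabla\Lambda$, so they are bounded in $\Zy^s(B(1))$. For a frame on a ball which is bounded in $\Zy^{s+1}$ together with its coframe, the $\Zy^s$ norm and the $\Zy^s$ norm along the frame are comparable \cite[Proposition 8.12]{SS}. This bounds the $c_{jk}^l$ in $\Zy^s_W(U)$.
\end{proof}

The next example shows that Theorem \ref{T:main} fails for $s_0=-1$, even if $\cN_{-1}$ is small and the norm of $\cA$ is the supremum norm.

\begin{example}\label{E:fail}
Fix a small $\eps>0$. For $\tau>0$, let $w(z)=z(|z|^2+\tau^2)^{\eps/2}$, a smooth diffeomorphism of $\C$. Put
\[L=\p_{\bar z}+\mu\p_z,\qquad\mu=-\p_{\bar z}w/\p_zw.\]
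Then $Lw=0$ and $|\mu|\le\eps/2$. Hence $|\lambda-I|\le C\eps$ and $\cN_{-1}(\C)\le C\eps$, for every $\tau$.

Suppose $\Phi$ satisfies Theorem \ref{T:main}(i) and \eqref{e:A}, with $x_0=0$ and $\cA(0)=0$. Then $g=w\circ\Phi$ is holomorphic and injective on the unit disc, with $g(0)=0$ and $|g'(0)|\le2\tau^\eps/K$. Its image contains $w(B(1/(4K)))$, and so contains the disc of radius $(4K)^{-1-\eps}$. The Schwarz lemma, applied to $g^{-1}$, gives $(4K)^{-1-\eps}\le2\tau^\eps/K$. Therefore $K\to\infty$ as $\tau\to0$.
\end{example}

\begin{rmk}
In Theorem \ref{T:bdd} with $s=0$, the space $\Zy^1$ cannot be replaced by the Lipschitz class. Indeed, if $\Phi^*L_j$ were Lipschitz then $\Phi$ would be $C^{1,1}$. Yao \cite{Y1} constructed an integrable $C^1$ structure with no such holomorphic chart; see \cite[Lemma 14.4]{S}.
\end{rmk}

\begin{rmk}
We do not know the best value of $\eps$ in Theorem \ref{T:Linf}. In particular, we do not know whether for $n\ge2$ a bound $\sup|\mu|\le k<1$ gives charts of uniform size, as it does in one complex variable.
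\end{rmk}

\begin{thebibliography}{NSW}
\bibitem[A]{A} M. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990), 429--445.
\bibitem[CC]{CC} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997), 406--480.
\bibitem[GS]{GS} H. Gaussier and A. Sukhov, \emph{Stability of Stein structures on the Euclidean space}, arXiv:math/0701574.
\bibitem[GM]{GM} M. Giaquinta and L. Martinazzi, \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}, 2nd ed., Edizioni della Normale, 2012.
\bibitem[HT]{HT} C. D. Hill and M. Taylor, \emph{Integrability of rough almost complex structures}, J. Geom. Anal. 13 (2003), 163--172; arXiv:0710.2310.
\bibitem[J]{J} F. John, \emph{On quasi-isometric mappings. I}, Comm. Pure Appl. Math. 21 (1968), 77--110.
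\bibitem[Mal]{Mal} B. Malgrange, \emph{Sur l'int\'egrabilit\'e des structures presque-complexes}, Symposia Mathematica II, Academic Press, 1969, 289--296.
\bibitem[Ma\~n]{Man} R. Ma\~n\'e, \emph{Lagrangian flows: the dynamics of globally minimizing orbits}, Bol. Soc. Brasil. Mat. 28 (1997), 141--153.
\bibitem[NSW]{NSW} A. Nagel, E. M. Stein, and S. Wainger, \emph{Balls and metrics defined by vector fields. I}, Acta Math. 155 (1985), 103--147.
\bibitem[NN]{NN} A. Newlander and L. Nirenberg, \emph{Complex analytic coordinates in almost complex manifolds}, Ann. of Math. 65 (1957), 391--404.
\bibitem[SS]{SS} B. Stovall and B. Street, \emph{Coordinates adapted to vector fields: canonical coordinates}, Geom. Funct. Anal. 28 (2018), 1780--1862; arXiv:1709.04528.
\bibitem[S1]{S} B. Street, \emph{Sub-Hermitian geometry and the quantitative Newlander--Nirenberg theorem}, Adv. Math. 368 (2020); arXiv:1810.11540.
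\bibitem[S2]{S2} B. Street, \emph{Sharp regularity for the integrability of elliptic structures}, J. Funct. Anal. 278 (2020); arXiv:1810.10057.
\bibitem[SY]{SY} B. Street and L. Yao, \emph{Improving the regularity of vector fields}, J. Funct. Anal. 283 (2022); arXiv:2105.10120.
\bibitem[TW]{TW} T. Tao and J. Wright, \emph{$L^p$ improving bounds for averages along curves}, J. Amer. Math. Soc. 16 (2003), 605--638.
\bibitem[T]{T} H. Triebel, \emph{Theory of function spaces}, vols. I and II, Birkh\"auser, 1983 and 1992.
\bibitem[Y1]{Y1} L. Yao, \emph{A counterexample to $C^k$ regularity for the Newlander--Nirenberg theorem}, arXiv:2002.07973.
\bibitem[Y2]{Y2} L. Yao, \emph{On rough Frobenius-type theorems and their H\"older estimates}, Ph.D. thesis, University of Wisconsin--Madison, 2022; arXiv:2210.09143.
\bibitem[Z]{Z} I. V. Zhuravlev, \emph{On a homeomorphic solution to a multidimensional analog of the Beltrami equation}, Sibirsk. Mat. Zh. 34 (1993), no. 5, 43--52.
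\end{thebibliography}

\end{document}
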